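\documentclass[a4paper]{scrartcl}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chara}{\mathrm{char}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\MR}{\mathrm{MR}}

\begin{document}

\title{On the rank inequality for sharply 2-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the rank inequality of Clausen and Tent for non-split sharply 2-transitive groups of finite Morley rank. It consists of counting points and lines, and uses only the basic properties of Morley rank and degree.
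\end{abstract}

\section{Introduction}\label{sec:introduction}

A sharply 2-transitive group \emph{splits} if it has a nontrivial abelian normal subgroup, as the affine group $\mathrm{AGL}_1(K)$ of a field $K$ does. All finite ones split, but infinite ones need not \cite{rips-segev-tent,rips-tent}. For groups of finite Morley rank the question is open; see \cite{tent} for a survey and for the connection with the Cherlin--Zil'ber Conjecture. Alt\i nel, Berkman and Wagner \cite{abw} have settled it in characteristic $2$.

Suppose that $G$ is a non-split sharply 2-transitive group of finite Morley rank and characteristic different from $2$. Its set $J$ of involutions carries a point-line geometry. Let $n$ be the rank of $J$ and $k$ the rank of a line. Borovik and Nesin \cite[11.71]{borovik-nesin} proved that $0<2k<n$. The main theorem of Clausen and Tent \cite[Theorem~4.10]{clausen-tent} strengthens this to
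\[ n>2k+l, \qquad\text{where } l=\MR(J^3)-\MR(J^2)\geq 1. \]
As a consequence, sharply 2-transitive groups of Morley rank $6$ are affine groups of fields.

Their proof adapts Fr\'econ's work on bad groups \cite{frecon}. It attaches a set $X_\alpha\subseteq J$ to each $\alpha\in J^3\setminus J$ and shows that, if $X_\alpha$ has rank $2k$, then it contains a generic projective plane. The plane is shown to be almost invariant under its generic points. By a lemma of Wagner \cite[Lemma~4.3]{wagner} it can then be replaced by the set of involutions of a definable subgroup, and in this subgroup the line count of Borovik and Nesin gives a contradiction. The bound $l\geq1$ is obtained separately from Zil'ber's indecomposability theorem. The later treatment in \cite{mock} also goes through generic projective planes.

We show that the lines can be counted directly, without first finding a subgroup or proving any invariance. This is Proposition~\ref{prop:transversals}: a family of rank $2k$ of lines meeting a fixed line covers a set of rank greater than $2k$. The bound $l\geq1$ comes from a single injective map $J\to J\setminus X_\alpha$. Thus generic planes, their stabilizers, Wagner's lemma and the indecomposability theorem all drop out. We need neither the connectedness of the lines nor the inequality of Borovik and Nesin.

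Several ingredients are taken from earlier work. The sets $X_\alpha$ and the lines inside them come from \cite{clausen-tent}, following \cite{frecon}. The idea of comparing the lines that meet a line $\lambda$ with the reflections of $\lambda$ is that of \cite[11.71]{borovik-nesin}. Our injective map is a short form of the fixed point argument in \cite[Proposition~4.1(c)]{clausen-tent}, and the language of midpoints is that of \cite{poizat,mock}. The facts in Sections~\ref{sec:prelim} and~\ref{sec:geometry} are known, and we include proofs so that the argument can be checked in full.

\section{Preliminaries}\label{sec:prelim}

Until Corollary~\ref{cor:rank6}, $G$ is an infinite sharply 2-transitive group of finite Morley rank with $\chara(G)\neq2$, which means that involutions have fixed points. As is well known, sending an involution to its fixed point identifies the given action with the action of $G$ on $J$ by conjugation (see \cite[Section~11.4]{borovik-nesin}). So we call the elements of $J$ \emph{points}. We write $J^2$ and $J^3$ for the sets of products of two and of three involutions. The elements of $J^2$ are the \emph{translations}.

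\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Any $x,y\in J$ have a unique \emph{midpoint}, that is, a unique $m\in J$ with $x^m=y$.
\item[(b)] A translation with a fixed point is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $x\neq y$, exactly one element of $G$ swaps $x$ and $y$. Its square fixes two points, so it is an involution. If $x=y$, then $m=x$, since an involution fixes no point other than itself.

(b) If $x^{ij}=x$ with $i,j\in J$, then $x^i=x^j$, and so $i=j$ by (a).
\end{proof}

Definable sets may be imaginary. We use the following standard facts \cite[Chapters~4 and~5]{borovik-nesin}. For a definable map, the set $E$ of points whose fibre has a given rank $r$ is definable, and its preimage has rank $\MR(E)+r$. A nonempty definable set is a finite union of definable sets of Morley degree $1$. The Cartesian product of two sets of degree $1$ has degree $1$, and in a set of degree $1$ any two definable subsets of full rank meet.

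Put $n=\MR(J)\geq1$. Since $G$ is regular on pairs of distinct points, $\MR(G)=2n$. The connected component $G^\circ$ is a nontrivial normal subgroup of a 2-transitive group, so it is transitive. Hence $J$ has degree $1$.

\begin{remark}\label{rem:roots}
An injective definable endomorphism of a definable group $A$ is onto, because its image has the rank and degree of $A$. It follows that if $A$ has no involutions, then every $g\in A$ has a unique square root in $A$. Indeed, squaring is an injective endomorphism of the centre of $\Cen_A(g)$, so this centre contains a square root $r$ of $g$. Any square root $s$ of $g$ in $A$ lies in $\Cen_A(g)$, so $(sr^{-1})^2=1$ and $s=r$.
\end{remark}

\section{Lines and their reflections}\label{sec:geometry}

The \emph{lines} are the sets
\[ \ell_\sigma=\{x\in J: x\sigma\in J\},\qquad \sigma\in J^2\setminus\{1\}. \]
They form a definable family. By 2-transitivity they are all conjugate, and we let $k$ be their common rank. The factorizations of $\sigma$ into two involutions are $\sigma=x\cdot x\sigma$ with $x\in\ell_\sigma$. Therefore
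\[ \MR(J^2)=2n-k. \]
For the next two lemmas compare \cite[Section~11.4]{borovik-nesin} and \cite[Section~3]{clausen-tent}.

\begin{lemma}\label{lem:lines}
Let $\sigma\in J^2\setminus\{1\}$, $A=\Cen(\sigma)$ and $x\in\ell_\sigma$.
\begin{enumerate}
\item[(a)] The group $A$ is abelian and $\ell_\sigma=xA$.
\item[(b)] Each $\tau\in A\setminus\{1\}$ is a translation with $\Cen(\tau)=A$ and $\ell_\tau=\ell_\sigma$.
\item[(c)] Distinct points $y,z$ lie on exactly one line, namely $\ell_{yz}$, and this line contains their midpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An element of $A$ fixing a point $y$ also fixes $y^\sigma\neq y$, and so is trivial. In particular $A$ has no involutions, so it has unique square roots. The involution $x$ inverts $\sigma$ and hence normalizes $A$. Given $g\in A$, it inverts $xx^g\in A$, and therefore also the square root $r\in A$ of $xx^g$. Then $x^r=xr^2=x^g$, whence $g=r$. So $x$ inverts $A$. It follows that $A$ is abelian and that $xA\sigma=xA\subseteq J$, which gives $xA\subseteq\ell_\sigma$. Conversely, any $y\in\ell_\sigma$ inverts $\sigma$, so $xy\in A$.

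(b) We have $\tau=x\cdot x\tau\in J^2$ and $x\in\ell_\tau$. By (a), $\Cen(\tau)$ is an abelian group containing $A=\Cen(\sigma)$. Hence it equals $A$, and $\ell_\tau=xA$.

(c) Clearly $y,z\in\ell_{yz}$. If $y,z\in\ell_\sigma$, then $yz\in A$, so $\ell_\sigma=\ell_{yz}$ by (b). Writing $yz=r^2$ with $r\in A$, we get $y^{yr}=yr^2=z$. So the midpoint is $yr\in\ell_\sigma$.
\end{proof}

\begin{lemma}\label{lem:reflections}
For any line $\lambda$, the lines $\lambda^x$ with $x\in J\setminus\lambda$ are disjoint from $\lambda$ and pairwise distinct.
\end{lemma}
\begin{proof}
If $q$ and $q^x$ lie on $\lambda$, then so does their midpoint $x$. This proves disjointness.

Suppose that $\lambda^x=\lambda^y$ for distinct $x,y\in J\setminus\lambda$. Then $\tau=xy$ normalizes $\lambda$, and hence the abelian group $A=\{qq':q,q'\in\lambda\}$ of Lemma~\ref{lem:lines}. If $\tau$ centralized some $t\in A\setminus\{1\}$, we would have $\tau\in\Cen(t)=A$ and $x\in\ell_\tau=\lambda$. So the endomorphism $t\mapsto t^\tau t^{-1}$ of $A$ is injective, and thus onto. Pick $q\in\lambda$, and then $t\in A$ with $t^\tau t^{-1}=q^\tau q$. Now $(qt)^\tau=q^\tau t^\tau=qt$, so $\tau$ fixes the point $qt$. This contradicts Lemma~\ref{lem:basic}(b).
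\end{proof}

\section{The rank inequality}\label{sec:rank}

We begin with the counting argument.

\begin{proposition}\label{prop:transversals}
Assume $k\geq1$. Let $\lambda$ be a line, and let $M$ be a definable set of lines, each meeting $\lambda$ in exactly one point. If $\MR(M)\geq2k$, then $X=\bigcup M$ has rank greater than $2k$.
\end{proposition}
\begin{proof}
Suppose $\MR(X)\leq2k$. Write $X$ as a finite union of definable sets of degree $1$. Each line in $M$ meets one of these sets in rank $k$. Hence for one of them, say $P$, the set
\[ M_1=\{\mu\in M:\MR(\mu\cap P)=k\} \]
has rank at least $2k$. We find a second family of this kind among the reflections of $\lambda$.

The pairs $(\mu,z)$ with $\mu\in M_1$ and $z\in(\mu\cap P)\setminus\lambda$ form a set of rank at least $3k$. Given such a pair, let $x$ be the midpoint of $z$ and the point of $\mu\cap\lambda$. Then $x$ is a third point of $\mu$. So $x\in X\setminus\lambda$ and $z\in\lambda^x$, and $(x,z)$ determines $\mu=\ell_{xz}$. Therefore
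\[ \MR\bigl(\{(x,z): x\in X\setminus\lambda,\ z\in\lambda^x\cap P\}\bigr)\geq3k. \]
Here $x$ ranges over a set of rank at most $2k$, and $\MR(\lambda^x\cap P)\leq k$. So $\MR(\lambda^x\cap P)=k$ must hold for a set of $x$ of rank $2k$. By Lemma~\ref{lem:reflections} the corresponding lines $\lambda^x$ form a set $M_2$ of rank $2k$, and none of them meets $\lambda$.

For $e=1,2$, each line in $M_e$ contains a set of rank $2k$ of pairs of distinct points of $P$, and such a pair determines its line. Hence the pairs in $P\times P$ which span a line in $M_e$ form a set of rank at least $4k$. But $P\times P$ has rank at most $4k$ and degree $1$. So some pair spans a line in $M_1\cap M_2$. This line both meets and misses $\lambda$, a contradiction.
\end{proof}

For $\alpha\in J^3\setminus J$ consider the nonempty set
\[ X_\alpha=\{i\in J: i\alpha\in J^2\}. \]

\begin{lemma}\label{lem:X}
Let $\alpha\in J^3\setminus J$. Then $k\leq\MR(X_\alpha)<n$. If $k\geq1$, then $\MR(X_\alpha)>2k$.
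\end{lemma}
\begin{proof}
For $y\in J$ let $f(y)$ be the midpoint of $y$ and $y^{\alpha^{-1}}$. The element $f(y)\alpha$ fixes $y$, and it is nontrivial because $\alpha\notin J$. So $y$ is its only fixed point, which shows that $f$ is injective. Moreover $f(y)\notin X_\alpha$ by Lemma~\ref{lem:basic}(b). Thus $J\setminus X_\alpha$ has rank $n$, and since $J$ has degree $1$ we get $\MR(X_\alpha)<n$.

Now let $q\in X_\alpha$. As $\alpha\notin J$, the translation $\sigma=q\alpha$ is nontrivial and $q\notin\ell_\sigma$. For $v\in\ell_\sigma$ and $p\in\ell_{qv}$ we have
\[ p\alpha=(pqv)(v\sigma)\in J^2. \]
So the lines $\ell_{qv}$, $v\in\ell_\sigma$, lie in $X_\alpha$. They are pairwise distinct and form a family of rank $k$ through $q$. In particular $X_\alpha$ contains a line $\lambda$, and $\MR(X_\alpha)\geq k$.

Assume $k\geq1$, and let $M$ be the set of lines in $X_\alpha$ that meet $\lambda$ in exactly one point. We have just seen that the members of $M$ through any given $q\in\lambda$ form a set of rank at least $k$. Hence $\MR(M)\geq2k$, and Proposition~\ref{prop:transversals} applies.
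\end{proof}

\begin{theorem}[Clausen--Tent]\label{thm:main}
Suppose that $G$ does not split, and put $l=\MR(J^3)-\MR(J^2)$. Then $k\geq l\geq1$ and $n>2k+l$.
\end{theorem}
\begin{proof}
If $J^3\subseteq J$, then $J$ is a line, and by Lemma~\ref{lem:lines} the set $J^2$ is a nontrivial abelian normal subgroup. So $J^3\setminus J\neq\emptyset$, and Lemma~\ref{lem:X} gives $k<n$. Consequently
\[ D=\{(i,r,s)\in J\times J\times J: r\neq s,\ i\notin\ell_{rs}\} \]
has rank $3n$. Multiplication maps $D$ onto $J^3\setminus J$. The fibre over $\alpha$ consists of the triples $(i,r,ri\alpha)$ with $i\in X_\alpha$ and $r\in\ell_{i\alpha}$, so it has rank $\MR(X_\alpha)+k$.

By Lemma~\ref{lem:X} all fibres have rank less than $n+k$. Hence
\[ \MR(J^3\setminus J)>2n-k=\MR(J^2). \]
As $2n-k>n$, it follows that $\MR(J^3\setminus J)=\MR(J^3)=2n-k+l$ with $l\geq1$. Since $\MR(G)=2n$, we also get $k\geq l\geq 1$.

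Now the last part of Lemma~\ref{lem:X} shows that all fibres have rank greater than $3k$. Hence $2n-k+l<3n-3k$, that is, $n>2k+l$.
\end{proof}

The non-splitting hypothesis is tacit in \cite[Section~4]{clausen-tent}. It is needed, since in a split group $J$ is a single line and $l=0$.

The application to rank $6$ follows as in \cite{clausen-tent}, using three further results. First, an infinite sharply 2-transitive group of finite Morley rank is isomorphic to $\mathrm{AGL}_1(K)$ for an algebraically closed field $K$ if it is split of characteristic $\neq2$, or if it has characteristic $2$ and solvable point stabilizers \cite{abw}. Second, the point stabilizers of an infinite sharply 2-transitive group of finite Morley rank are connected \cite[Section~11.4]{borovik-nesin}. Third, a connected group of Morley rank $3$ without involutions is solvable \cite{cherlin,frecon}.

\begin{corollary}[Clausen--Tent]\label{cor:rank6}
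Every sharply 2-transitive group $G$ of Morley rank $6$ is isomorphic to $\mathrm{AGL}_1(K)$ for an algebraically closed field $K$ of Morley rank $3$.
\end{corollary}
\begin{proof}
If $\chara(G)\neq2$, then $n=3$, whereas Theorem~\ref{thm:main} gives $n\geq4$ for non-split groups. So $G$ splits. If $\chara(G)=2$, the point stabilizers are connected of rank $3$ and have no involutions, so they are solvable. In both cases \cite{abw} gives $G\cong\mathrm{AGL}_1(K)$, and $2\,\MR(K)=6$.
\end{proof}

\end{document}
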